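\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\ESS}{ESS}
\newcommand{\df}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qh}{Q^{1/2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

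\title{An exact criterion for guided smoothing of infinite-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guided processes serve as proposals for an infinite-dimensional diffusion conditioned on finitely many linear observations. We determine exactly when these proposals are valid. The observation noise may be degenerate or absent, and no growth condition is imposed on the nonlinearity. The joint law of path and data is equivalent to its guided counterpart where an explicit quadratic functional $\cI$ of the nonlinearity is finite, and singular to it elsewhere. Their relative entropy equals $\frac12\E[\cI]$. We deduce a necessary and sufficient integral test for validity under all locally bounded nonlinearities, and an entropy bound with optimal constant that does not depend on the observation scheme. We also treat general guiding terms and conditioning on every value of the data. The results are applied to the Amari, Allen--Cahn and FitzHugh--Nagumo equations.
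\end{abstract}

\maketitle

\section{Introduction}

Inference for a partially observed stochastic evolution equation rests on the \textit{smoothing distribution}, the law of the path given the data. \textit{Guiding} replaces this intractable law by one that can be simulated: the score of a linear model is added to the drift, and the error is corrected by a weight. Such a correction exists only if the smoothing distribution is absolutely continuous with respect to the guided one.

Pieper-Sethmacher, Avitabile and van der Meulen \cite[Theorems 2.4 and 2.7]{PAM} proved this absolute continuity, and computed the weight, for semilinear equations in Hilbert space observed with nondegenerate Gaussian noise. They compare both laws with the unconditioned law. This is impossible when some measurements are exact, and it does not show how the weights behave as measurements become more precise or more numerous. We give a condition that is necessary and sufficient at every noise level, including zero, together with an exact formula for the relative entropy. When the driving noise has injective covariance and the nonlinearity is locally bounded, the condition always holds.

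\subsection{Setup}
On a separable Hilbert space $H$, consider
\begin{equation}\label{eq:X}
\df X_t=[AX_t+F(t,X_t)]\df t+\Qh\df W_t,\qquad X_0=x_0.
\end{equation}
The operator $A$ generates a $C_0$-semigroup $(S_t)$, the operator $Q$ is bounded, self-adjoint and nonnegative, and $W$ is a cylindrical Wiener process. A random initial state can be handled by conditioning on it. The map $F:[0,T]\times D\to H$ is Borel, where $D\subset H$ is a Borel set. Let $\cC$ be the set of $x\in C([0,T];H)$ such that $x_t\in D$ for almost every $t$ and $\int_0^T|F(t,x_t)|\df t<\infty$.

Given $0=t_0<t_1<\dots<t_n=T$, the data $Y=(Y_1,\dots,Y_n)$ are
\[
Y_i=LX_{t_i}+\eps_i .
\]
Here $L:H\to\R^m$ is bounded and linear, and the $\eps_i\sim N(0,\Sigma)$ are independent of each other and of $(X,W)$. The matrix $\Sigma$ is only assumed to be positive \emph{semi}definite. Put
\[
r_t:=\Sigma+\int_0^tLS_sQS_s^*L^*\df s .
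\]
The following is assumed throughout.

\begin{assumption}\label{ass}\,
\begin{itemize}
\item[(i)] The stochastic convolution $\int_0^tS_{t-s}\Qh\df W_s$ has continuous paths in $H$, and \eqref{eq:X} has a mild solution $X$ with paths in $\cC$.
\item[(ii)] One of the following holds.
\begin{itemize}
\item[(a)] $D=H$, and on bounded sets $F$ is bounded and Lipschitz in $x$, uniformly in $t$.
\item[(b)] For some $c$, $\|S_t\|\le e^{ct}$ and $\ip{F(t,x)-F(t,x')}{x-x'}\le c|x-x'|^2$ on $D$.
\end{itemize}
\item[(iii)] $r_t$ is invertible for every $t>0$.
\end{itemize}
\end{assumption}

Part (ii) serves to make the guided process unique, and part (iii) is needed to define the guiding term.

\subsection{Related work}
Guiding goes back to Clark \cite{Clark} and Delyon and Hu \cite{DH}. The form used here is due to Schauer, van der Meulen and van Zanten \cite{SMZ}. It was extended to hypoelliptic equations in $\R^d$ in \cite{BMS,CMS}, under sufficient conditions that involve the unknown transition densities. That some matching between the linear and the true model is necessary was observed in \cite{SMZ} for the diffusivity and in \cite{BMS} for the drift. The recent paper \cite{Meu} treats an exactly observed bearing, for a bounded nonlinearity in the range of the noise.

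In infinite dimensions, the proofs in \cite{PAM} rely on \cite{PMVa}, where $F$ is globally Lipschitz. The closest result for exact observations is \cite[Theorem 3.4]{PMVb}. It concerns $n=1$ and $\Sigma=0$, and assumes that
\begin{itemize}
\item[1.] $F$ is bounded and globally Lipschitz;
\item[2.] $\|r_t^{-1}\|\asymp t^{-1}$;
\item[3.] the ratio $h/g$ of the true likelihood to the linear one is bounded above and below, uniformly in the state, by functions that tend to $1$ as $t\uparrow T$.
\end{itemize}
The third hypothesis is restrictive. For Brownian motion with constant drift $c\ne0$, the ratio is $\exp(c(y-x)-c^2(T-t)/2)$, which is unbounded in $x$. Moreover, \cite[Section 3.3]{PMVb} suggests on numerical grounds that $F$ need not be bounded. Theorem \ref{thm:test} below replaces the first hypothesis by local boundedness and the second by the optimal condition, and it removes the third.

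We consider additive noise only. State-dependent diffusivities, which \cite{SMZ,BMS,CMS} allow in finite dimensions, are not covered.

\subsection{Approach}
The guiding term is affine in the state, so the guided process splits as $Z+z$. Here $Z$ is the Ornstein--Uhlenbeck process conditioned on the data, and $z$ solves a linear equation that is forced by $F$ and damped by a feedback $u$. As a functional of the path, $z$ does not involve the data. We may therefore subtract the same functional from the \emph{unconditioned} process. What remains is an Ornstein--Uhlenbeck process with the adapted drift $\Qh u$, observed with errors shifted by $Lz_{t_i}$. Comparing the two conditional laws for all data at once thus becomes a Girsanov problem without conditioning, and $\cI$ is the energy of the shift.

The tools are classical. The energy criterion for adapted shifts is in \cite[Chapter 7]{LS}. Initial enlargement of a Brownian filtration, and its link with Hardy's inequality, is studied in \cite{JY}. Removing a discrepancy by a control and a change of measure is the coupling method described in \cite{Wang}. Ornstein--Uhlenbeck bridges were used to study semilinear equations in \cite{GM}. Lemma \ref{lem:squares} is the completion of squares of linear-quadratic control.

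\subsection{Outline}
Section \ref{sec:main} contains the criterion and its consequences. These are statements about almost every value of the data, and Section \ref{sec:every} passes to every value. Section \ref{sec:cases} treats three models. The theorems are proved in the appendices.

\subsection{Frequently used notation}
Let $V_i\subset\R^{nm}$ consist of the vectors whose first $i-1$ blocks vanish, and let $\Pi_i$ be the orthogonal projection onto $V_i$. For $t\in[t_{i-1},t_i)$ put
\begin{gather*}
L_tx:=(0,\dots,0,LS_{t_i-t}x,\dots,LS_{t_n-t}x)\in V_i,\qquad \sigma_t:=L_t\Qh,\\
R_t:=\operatorname{diag}(0,\dots,0,\Sigma,\dots,\Sigma)+\int_t^T\sigma_s\sigma_s^*\df s,\qquad K_t:=\sigma_t^*R_t^{-1},
\end{gather*}
with $i-1$ zero blocks, and set $L_T=0$ and $R_T=0$. The matrix $R_t$ is invertible on $V_i$, see \eqref{eq:Rbound}, and $R_t^{-1}$ denotes this inverse extended by zero. Apart from the zero blocks, $L_t$ and $R_t$ are the operators of \cite[Theorem 2.6]{PAM}. We write $g_0$ for the density of $N(L_0x_0,R_0)$, which is the law of $Y$ when $F=0$.

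For a positive semidefinite matrix $R$ with pseudoinverse $R^\dagger$, let
\[
|\nu|_R^2:=\sup_\lambda\{2\ip\lambda\nu-\ip\lambda{R\lambda}\}.
\]
This equals $\ip\nu{R^\dagger\nu}$ if $\nu\in\im R$, and $\infty$ otherwise. Finally, $H_0:=(\ker Q)^\perp$, and $\|x\|$ is the supremum norm of a path.

\section{Changes of measure}\label{sec:main}

This section compares the smoothing distribution with the guided distribution. The proofs are in Appendix \ref{app:A}.

\subsection{The guided distribution}
A \textit{guide} is a Borel map $\gamma:[0,T]\times H\times\R^{nm}\to H_0$ with the following property: for each $y$, it is bounded and Lipschitz in $x$ on bounded sets, uniformly for $t$ in compact subsets of each $[t_{i-1},t_i)$. The corresponding guided equation is
\begin{equation}\label{eq:guided}
\df X^\gamma_t=[AX_t^\gamma+F(t,X^\gamma_t)+\Qh\gamma(t,X_t^\gamma,y)]\df t+\Qh\df W_t,\qquad X_0^\gamma=x_0.
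\end{equation}
A solution is a path in $\cC$ that satisfies the mild form of \eqref{eq:guided} on each $[t_{i-1},t_i)$.

For a given path of the stochastic convolution, there is at most one solution on any interval $[0,t]$. In case (a) this follows from Gronwall's lemma. In case (b) it follows from the energy inequality for the difference of two mild solutions, and Gronwall's lemma. Continuity carries uniqueness across each $t_i$. By the Lusin--Souslin theorem, the solution is a Borel function of the noise and of $y$, defined on a Borel set.

Let $\cL^\gamma_y(E)$ be the probability that the solution exists and lies in $E$. This measure may have mass less than one, since we do not assume that the guided process survives until time $T$. On $\cC\times\R^{nm}$ define
\[
\bP:=\cL(X,Y),\qquad \bP^\gamma(\mathrm dx,\mathrm dy):=\cL^\gamma_y(\mathrm dx)\,g_0(y)\df y .
\]
We call $\gamma$ \textit{valid} if $\bP\ll\bP^\gamma$. Equivalently, $Y$ has a Lebesgue density $p$, and the smoothing distribution $\cL^h_y:=\cL(X\mid Y=y)$ satisfies $\cL^h_y\ll\cL^\gamma_y$ for $\cL(Y)$-almost every $y$.

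The \textit{standard guide}, that of \cite{PAM}, is $\gamma=\Qh G$ with
\[
G(t,x):=L_t^*R_t^{-1}(y-L_tx).
\]
For this guide we write $\cL^g_y$ and $\bP^g$. Its weight is
\[
\Psi(x,y):=\exp\Big(\int_0^T\ip{F(t,x_t)}{G(t,x_t)}\df t\Big).
\]
In this section such integrals are understood as improper at each $t_i$, with limits taken in $\bP$-probability.

\subsection{The criterion}
For $x\in\cC$ define
\begin{equation}\label{eq:I}
\alpha_t:=\int_t^TL_sF(s,x_s)\df s,\qquad \cI(x):=|\alpha_0|_{R_0}^2+\int_0^T|K_t\alpha_t|^2\df t\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm:main}\,
\begin{itemize}
\item[(i)] The measures $\bP$ and $\bP^g$ are equivalent on $\{\cI<\infty\}$ and mutually singular on $\{\cI=\infty\}$. In particular, the standard guide is valid if and only if $\cI(X)<\infty$ almost surely.
\item[(ii)] As an identity in $[0,\infty]$,
\begin{equation}\label{eq:KL}
\KL\big(\cL(Y)\,\|\,g_0\big)+\E\big[\KL(\cL^h_Y\,\|\,\cL^g_Y)\big]=\tfrac12\E[\cI(X)].
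\end{equation}
\item[(iii)] Suppose that, almost surely, $\cI(X)<\infty$ and
\begin{equation}\label{eq:side}
\lim_{t\uparrow t_i}\Big|\int_t^{t_i}L_sF(s,X_s)\df s\Big|_{R_t}=0,\qquad i=1,\dots,n.
\end{equation}
Then $\mathrm d\bP/\mathrm d\bP^g=\Psi\mathbf 1_{\{\cI<\infty\}}$. Hence, for $\cL(Y)$-almost every $y$,
\begin{equation}\label{eq:weight}
\Phi_y:=\frac{\mathrm d\cL^h_y}{\mathrm d\cL^g_y}=\frac{g_0(y)}{p(y)}\,\Psi(\cdot,y)\,\mathbf 1_{\{\cI<\infty\}}.
\end{equation}
\end{itemize}
\end{theorem}

The criterion involves the unconditioned process only. The next theorem identifies the linear models for which it holds whatever the nonlinearity.

\begin{theorem}\label{thm:test}
Consider the condition
\begin{equation}\label{eq:test}
\int_0^1t\,\|r_t^{-1}\|\df t<\infty .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:test} holds, then $\cI<\infty$ and \eqref{eq:side} hold on every path along which $F$ is essentially bounded. Thus the standard guide is valid, with density \eqref{eq:weight}, whenever $t\mapsto F(t,X_t)$ is almost surely bounded.
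\item[(ii)] If \eqref{eq:test} fails, there is a bounded continuous $F$, not depending on $x$, such that $\bP\perp\bP^g$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:injective}
If $\|r_t^{-1}\|\asymp t^{-\beta}$, then \eqref{eq:test} means $\beta<2$. Since $(r_t-\Sigma)/t\to LQL^*$ as $t\downarrow0$, we have $\|r_t^{-1}\|=O(1/t)$ whenever $\Sigma+LQL^*$ is invertible. This is automatic if $Q$ is injective. Indeed, a vector in the kernel of $\Sigma+LQL^*$ is then annihilated by $\Sigma$ and by $L^*$, hence by $r_t$.
\end{remark}

\subsection{Quality of the proposals}
For a valid standard guide, the limiting relative effective sample size of importance sampling from $\cL^g_y$ is $\ESS(y):=1/\int\Phi_y^2\df\cL^g_y$.

\begin{theorem}\label{thm:hardy}\,
\begin{itemize}
\item[(i)] If $\cI(X)\le I_0$ almost surely for a constant $I_0$, then $\E[\ESS(Y)]\ge e^{-I_0}$.
\item[(ii)] Suppose that $F(t,X_t)=\Qh b_t$, where $\int_0^T|b_t|^2\df t<\infty$ almost surely. Then \eqref{eq:side} holds and $\cI(X)\le4\int_0^T|b_t|^2\df t$. In particular the standard guide is valid, and
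\[
\E\big[\KL(\cL^h_Y\,\|\,\cL^g_Y)\big]\le2\,\E\int_0^T|b_t|^2\df t .
\]
The constant $2$ cannot be improved.
\end{itemize}
\end{theorem}

Part (ii) does not require \eqref{eq:test}. Its bounds do not depend on $L$, $\Sigma$, $m$, $n$ or the intermediate observation times.

\subsection{General guiding terms}
When the standard guide fails, one can give the linear model an additional drift that depends on the data, as in \cite{BMS}. For a Borel map $a_t(y)\in H$ that is integrable in $t$, put
\[
\alpha^a_t:=\int_t^TL_sa_s(y)\df s,\qquad G^a(t,x):=L_t^*R_t^{-1}(y-L_tx-\alpha^a_t).
\]
We compare this guide, and any other, with the one that would be used if the future values of $F$ along the path were known:
\[
\Delta_\gamma(x,y):=\int_0^T\big|\gamma(t,x_t,y)-K_t(y-L_tx_t-\alpha_t)\big|^2\df t .
\]

A \textit{control} is a map $u:[0,T]\times\cC\to H_0$ that is progressively measurable for the canonical filtration and, for each path, square integrable on compact subsets of each $[t_{i-1},t_i)$. Its \textit{response} and its \textit{cost} are
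\begin{equation}\label{eq:z}
z_t:=\int_0^tS_{t-s}[F(s,x_s)-\Qh u_s]\df s,\qquad J_u(x):=\int_0^T|u_t|^2\df t+\sum_{i=1}^n|Lz_{t_i}|_\Sigma^2 .
\end{equation}
The response is defined as long as $\int_0^t|u_s|^2\df s<\infty$, and $J_u:=\infty$ if this fails at $t=T$.

\begin{theorem}\label{thm:general}
Let $u$ be a control and $\gamma$ a guide.
\begin{itemize}
\item[(i)] The measures $\bP$ and $\bP^\gamma$ are equivalent on $\{J_u<\infty,\ \Delta_\gamma<\infty\}$ and mutually singular on $\{J_u<\infty,\ \Delta_\gamma=\infty\}$. If $J_u(X)<\infty$ almost surely, then $Y$ has a density, and $\gamma$ is valid if and only if $\Delta_\gamma(X,Y)<\infty$ almost surely.
\item[(ii)] Suppose that $J_u(X)<\infty$ almost surely, that $\gamma=\Qh G^a$ is valid, and that \eqref{eq:side} holds almost surely with $F(s,X_s)-a_s(Y)$ in place of $F(s,X_s)$. Then, on $\{J_u<\infty,\ \Delta_\gamma<\infty\}$,
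\[
\frac{\mathrm d\bP}{\mathrm d\bP^\gamma}=\frac{g_0(y-\alpha_0^a)}{g_0(y)}\exp\Big(\int_0^T\ip{F(t,x_t)-a_t(y)}{G^a(t,x_t)}\df t\Big).
\]
\end{itemize}
\end{theorem}

There is always a control with $J_u=\cI$, see \eqref{eq:feedback}. So whenever the standard guide is valid, Theorem \ref{thm:general} describes all valid guides. Section \ref{sec:FHN} gives an example in which the standard guide fails but another control has finite cost.

\section{Conditioning on every value of the data}\label{sec:every}

If $\Sigma$ is singular, the smoothing distribution is a priori defined for almost every $y$ only. We now show that the measures
\[
\mu_y(\mathrm dx):=g_0(y)\,\Psi(x,y)\,\cL^g_y(\mathrm dx)
\]
select its continuous version. The proof is in Appendix \ref{app:B}.

\begin{theorem}\label{thm:every}
Suppose that case (a) of Assumption \ref{ass} holds and that
\begin{equation}\label{eq:dini}
\int_0^1\|r_t^{-1}\|^{1/2}\df t<\infty .
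\end{equation}
\begin{itemize}
\item[(i)] For every $y$, the integral in $\Psi(\cdot,y)$ converges absolutely $\cL^g_y$-almost everywhere. We have $\bP=\mu_y(\mathrm dx)\df y$, and $y\mapsto\mu_y(\varphi)$ is continuous for every bounded continuous $\varphi:\cC\to\R$ with bounded support.
\item[(ii)] Let $F$ be globally Lipschitz in $x$, uniformly in $t$. Then $p(y):=\mu_y(\cC)$ is a bounded, continuous and strictly positive density of $Y$, and $\cL^h_y:=\mu_y/p(y)$ is the unique weakly continuous version of the smoothing distribution. For every $y$, $\cL^g_y$ is a probability measure equivalent to $\cL^h_y$, and \eqref{eq:weight} holds.
\end{itemize}
\end{theorem}

Condition \eqref{eq:dini} implies \eqref{eq:test}, because $t\|r_t^{-1}\|^{1/2}\le\int_0^t\|r_s^{-1}\|^{1/2}\df s$. The two conditions agree for power laws, and both hold if $\Sigma+LQL^*$ is invertible. We do not know whether \eqref{eq:test} suffices in Theorem \ref{thm:every}.

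If $\Sigma$ is invertible, Bayes' formula gives a disintegration of $\bP$ that is also continuous in $y$. It must then coincide with $\mu_y$ for every $y$. This recovers the weight formula of \cite{PAM}.

\begin{remark}
Part (ii) is false without a growth condition. Take $H=\R^2$, $A=0$, $Q=I$, $x_0=0$, $Y=X^{(1)}_T$ and $F(x)=(-\exp(|x^{(2)}|^4)\,x^{(1)},0)$. Given $X^{(2)}$, the process $X^{(1)}$ is Gaussian and $Y\sim N(0,s^2)$, where
\[
s^2=\int_0^T\exp\Big(-2\int_t^T\exp(|X_r^{(2)}|^4)\df r\Big)\df t .
\]
Gaussian conditioning gives a disintegration of $\bP$ with the continuity property in (i), because $1/s$ is bounded on bounded sets of paths. Hence $\mu_0(\cC)=\E[(2\pi s^2)^{-1/2}]$. For $k\ge1$, the event that $X^{(2)}\ge k$ on $[T/2,T]$ has probability at least $e^{-Ck^2}$, and on it $s^2\le Ce^{-k^4}$. So $\mu_0(\cC)=\infty$, and the weight cannot be normalised at $y=0$. The exceptional null set of data in Theorem \ref{thm:test} is therefore unavoidable.
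\end{remark}

\section{Case studies}\label{sec:cases}

\subsection{Stochastic Amari equation}
In the model of \cite[Section 5]{PAM}, $A=-I$, the operator $Q$ is injective, and $L$ is onto. The nonlinearity is $F(x)=k_F*f(x)$, with $f$ bounded and Lipschitz. Theorem \ref{thm:every}(ii) therefore applies for every $\Sigma\ge0$.

On a circle, the eigenvalues of the Mat\'ern operator $Q$ used there are of order $|l|^{-1-2\eta_0}$. The kernel $k_F$, as a function of the periodic distance, is continuous and piecewise smooth, so its Fourier coefficients are $O(l^{-2})$. Hence $Q^{-1/2}F$ is bounded if $\eta_0\le3/2$. This includes the value $\eta_0=1$ of the experiments in \cite{PAM}. Theorem \ref{thm:hardy} then gives
\[
\E[\ESS(Y)]\ge\exp\Big(-4T\sup_x|Q^{-1/2}F(x)|^2\Big).
\]
The right-hand side may be small, but it does not change when measurements are added or their noise is removed.

\subsection{Stochastic Allen--Cahn equation}
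Let $A$ be the Dirichlet Laplacian on $H=L^2(0,1)$, let $Q=I$, and let $F(x)=x-x^3$ on $D=L^6(0,1)$. Case (b) of Assumption \ref{ass} holds. If $x_0$ is continuous and vanishes at the boundary, the solution is continuous in time and space \cite[Chapter 7]{DZ}, so $F(X_t)$ is almost surely bounded in $t$. By Theorem \ref{thm:test} and Remark \ref{rem:injective}, the standard guide is valid, with density \eqref{eq:weight}, for every surjective $L$, every $\Sigma\ge0$ and every $n$. This confirms, for this equation, what the experiments in \cite{PMVb} suggested.

\subsection{Hypoelliptic FitzHugh--Nagumo equation}\label{sec:FHN}
Consider a nonexplosive system
\[
\df X^{(1)}_t=[X_t^{(2)}+\phi(X_t^{(1)})]\df t,\qquad \df X_t^{(2)}=\psi(X_t)\df t+\df W_t,\qquad Y=X^{(1)}_T,
\]
with $\phi$ and $\psi$ of class $C^1$. After rescaling, the FitzHugh--Nagumo model has this form with a cubic $\phi$. The drift condition of \cite{BMS}, which must hold uniformly in the state, excludes this case.

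Take $F=(\phi,\psi)$ and identify $H_0$ with $\R$. Then $L_t=(1,T-t)$, $R_t=(T-t)^3/3$ and $K_t=3/(T-t)^2$. Use the control
\[
u_t=\psi(x_t)+\phi'(x^{(1)}_t)\big(x_t^{(2)}+\phi(x_t^{(1)})\big)+2\phi(x_0^{(1)})/T .
\]
Along $X$, its response satisfies $\dot z_t^{(1)}=z_t^{(2)}+\phi(X_t^{(1)})=\phi(x_0^{(1)})(1-2t/T)$. Thus $z_T^{(1)}=0$ and $J_u(X)<\infty$.

Since $\phi(X_s^{(1)})=\phi(Y)+O(T-s)$, Theorem \ref{thm:general} shows that the guide with additional drift $(a_t(y),0)$ is valid if and only if
\[
\int_0^T\frac1{(T-t)^4}\Big(\int_t^T[a_s(Y)-\phi(Y)]\df s\Big)^2\df t<\infty\quad\text{almost surely.}
\]
A drift that is constant in time is therefore valid exactly when $a(Y)=\phi(Y)$ almost surely. The choice $a_t(y)=\phi(y)+(T-t)^\beta$ is valid exactly when $\beta>1/2$. In both valid cases the weight formula of Theorem \ref{thm:general}(ii) applies.

\appendix

\section{Proofs of Section \ref{sec:main}}\label{app:A}

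\subsection{The linear model}
For $t\in[t_{i-1},t_i)$, the matrix $R_t$ is invertible on $V_i$ and
\begin{equation}\label{eq:Rbound}
\|R_t^{-1}\|\le C\|r_{t_i-t}^{-1}\|.
\end{equation}
To see this, use backward induction on $i$. Split $\nu\in V_i$ into its $i$th block $\nu_i$ and $\nu'=\Pi_{i+1}\nu$. Then $\ip\nu{R_t\nu}\ge\ip{\nu'}{R_{t_i}\nu'}\ge c|\nu'|^2$ for some $c>0$. The $i$th diagonal block of $R_t$ is $r_{t_i-t}$, so the triangle inequality gives $\ip{\nu_i}{r_{t_i-t}\nu_i}^{1/2}\le\ip\nu{R_t\nu}^{1/2}+C|\nu'|$. These two bounds imply \eqref{eq:Rbound}.

On $[t_{i-1},t_i)$ we have $\frac{\mathrm d}{\mathrm dt}R_t^{-1}=K_t^*K_t$ and $R_t=R_{t_i-}+\int_t^{t_i}\sigma_s\sigma_s^*\df s$. The left limit $R_{t_i-}$ is block diagonal, with blocks $\Sigma$ and $R_{t_i}$. From the definition of $|\cdot|_R$ and the inequality $2\ip{\sigma^*\lambda}u-|\sigma^*\lambda|^2\le|u|^2$, we obtain
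\begin{equation}\label{eq:sub}
\Big|\nu+\int_t^{t_i}\sigma_su_s\df s\Big|^2_{R_t}\le|\nu|^2_{R_{t_i-}}+\int_t^{t_i}|u_s|^2\df s .
\end{equation}

The definitions \eqref{eq:I} and \eqref{eq:z} make sense for any forcing $f\in L^1(0,T;H)$ in place of $F(\cdot,x_\cdot)$. We then write $\cI[f]$. Note that $\cI[f]^{1/2}$ satisfies the triangle inequality.

\begin{lemma}\label{lem:squares}
Let $t\le T$ and $u\in L^2(0,t;H)$. Put $q_s:=L_sz_s+\alpha_s$ and $w_s:=K_sq_s-u_s$. Then, in $[0,\infty]$,
\[
|q_t|^2_{R_t}+\int_0^t|u_s|^2\df s+\sum_{i\ge1:\,t_i\le t}|Lz_{t_i}|_\Sigma^2=|\alpha_0|_{R_0}^2+\int_0^t|w_s|^2\df s .
\]
\end{lemma}

\begin{proof}
On $[t_{i-1},t_i)$, the semigroup property gives $\frac{\mathrm d}{\mathrm ds}(L_sz_s)=L_sf_s-\sigma_su_s$. Hence $\dot q_s=-\sigma_su_s$, and
\[
\frac{\mathrm d}{\mathrm ds}|q_s|^2_{R_s}=|K_sq_s|^2-2\ip{u_s}{K_sq_s}=|w_s|^2-|u_s|^2 .
\]
The map $(\nu,R)\mapsto|\nu|_R^2$ is lower semicontinuous. Together with \eqref{eq:sub}, this shows for $t_i\le t$ that
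\[
\lim_{s\uparrow t_i}|q_s|^2_{R_s}=|q_{t_i-}|^2_{R_{t_i-}}=|Lz_{t_i}|^2_\Sigma+|q_{t_i}|^2_{R_{t_i}} .
\]
Sum over the intervals, starting from $q_0=\alpha_0$.
\end{proof}

The same computation with a constant $q=\nu$ and $u=0$ gives
\begin{equation}\label{eq:const}
|\nu|_{R_0}^2+\int_0^t|K_s\nu|^2\df s=|\nu|^2_{R_t},\qquad \nu\in V_i,\quad t\in[t_{i-1},t_i).
\end{equation}

We define the \textit{feedback control} $u^*$ interval by interval. On $[t_{i-1},t_i)$, solve the linear equation for $z$ obtained by putting $u_t^*=K_tL_tz_t$ in \eqref{eq:z}. If $\int_0^{t_i}|u_t^*|^2\df t<\infty$, then $z$ extends continuously to $t_i$ and we proceed. Otherwise we set $u^*=0$ on $[t_i,T]$. As long as the feedback is in force, $w_t=K_t\alpha_t$. Lemma \ref{lem:squares}, with $t=T$ or with $t\uparrow t_i$ respectively, shows that
\begin{equation}\label{eq:feedback}
J_{u^*}=\cI\quad\text{on }\cC .
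\end{equation}

\begin{lemma}\label{lem:enlarge}
Let $B$ be a cylindrical Wiener process on $H_0$ for a filtration $(\cF_t)$. Let $\eps'$ be independent of $\cF_T$, with the law of $\eps=(\eps_1,\dots,\eps_n)$. Put
\[
Z_t:=S_tx_0+\int_0^tS_{t-s}\Qh\df B_s,\qquad Y_i':=LZ_{t_i}+\eps_i',
\]
and $\zeta_t:=\Pi_i(Y'-L_tZ_t)$ for $t\in[t_{i-1},t_i)$. Then $\zeta_t\sim N(0,R_t)$. Moreover, there is a cylindrical Wiener process $\hat B$ for the filtration $\cG_t:=\cF_t\vee\sigma(Y')$ such that $\df B_t=\df\hat B_t+K_t\zeta_t\df t$ on each $[t_{i-1},t_i)$.
\end{lemma}

\begin{proof}
We have $\zeta_t=\Pi_i\eps'+\int_t^T\sigma_s\df B_s$. The $\sigma$-field $\cG_t$ is generated by $\zeta_t$ and by $\cF_t\vee\sigma(\eps_1',\dots,\eps'_{i-1})$. The latter is independent of the pair formed by $\Pi_i\eps'$ and the increments of $B$ after $t$. For $t\le s<t_i$, Gaussian regression gives, coordinatewise,
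\[
\E[B_s-B_t\mid\cG_t]=\int_t^s\sigma_r^*R_t^{-1}\zeta_t\df r,\qquad\E[\zeta_s\mid\cG_t]=R_sR_t^{-1}\zeta_t .
\]
So $B-\int K\zeta$ is a $\cG$-martingale on $[t_{i-1},t_i)$, and a Wiener process by L\'evy's theorem. It therefore extends continuously to $t_i$. Concatenating the increments gives $\hat B$.
\end{proof}

\subsection{The basic comparison}
Replace $W$ by its projection onto $H_0$, which does not affect $X$. Let $(\cF_t)$ be the completed filtration of $X$. The weak form of \eqref{eq:X} expresses $\ip{W_t}{\Qh\xi}$, for $\xi\in\operatorname{dom}A^*$, in terms of $X|_{[0,t]}$. The vectors $\Qh\xi$ are dense in $H_0$, so $W$ is adapted to $(\cF_t)$ and is a Wiener process for it. On $\cC\times\R^{nm}$, let $\cB_t$ be generated by $y$ and $x|_{[0,t]}$.

Fix a control $u$, a guide $\gamma$ and integers $k,l\ge1$. With $\inf\emptyset=\infty$, define on $\cC\times\R^{nm}$
\begin{align*}
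\tau&:=\inf\Big\{t\le T:\int_0^t|u_s|^2\df s\ge k\Big\},\\
v_t&:=\big[K_t(y-L_t(x_t-z_t))-u_t-\gamma(t,x_t,y)\big]\mathbf 1_{\{t\le\tau\}},\\
\rho&:=\tau\wedge\inf\Big\{t\le T:\int_0^t|v_s|^2\df s\ge l\Big\},\\
\cA_k&:=\{\tau=\infty\text{ and }Lz_{t_i}\in\im\Sigma\text{ for all }i\}.
\end{align*}
Both integrals are continuous in $t$ with values in $[0,\infty]$, so $\tau$ and $\rho$ are $(\cB_t)$-stopping times. The sets $\cA_k$ depend on $x$ only and increase to $\{J_u<\infty\}$.

\textit{First change of measure.} Evaluate $u$, $z$ and $\tau$ at $X$. Let $\eta_i:=Lz_{t_i}$ on $\{X\in\cA_k\}$, and $\eta_i:=0$ elsewhere. Put
\begin{align*}
D_1&:=\exp\Big(-\int_0^{\tau\wedge T}\ip{u_t}{\mathrm dW_t}-\frac12\int_0^{\tau\wedge T}|u_t|^2\df t\Big),\\
D_2&:=\prod_{i=1}^n\exp\Big(-\ip{\Sigma^\dagger\eta_i}{\eps_i}-\frac12|\eta_i|_\Sigma^2\Big).
\end{align*}
Since $\E[D_1]=1$ and $\E[D_2\mid\cF_T]=1$, the measure $\P_1:=D_1D_2\P$ is a probability equivalent to $\P$. By Girsanov's theorem, $B:=W+\int_0^{\cdot\wedge\tau}u_t\df t$ is a Wiener process under $\P_1$. Also, $\eps':=\eps+\eta$ is under $\P_1$ independent of $\cF_T$, with the law that $\eps$ has under $\P$.

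Let $Z,Y',\zeta,\hat B$ be given by Lemma \ref{lem:enlarge} under $\P_1$. Then
\begin{equation}\label{eq:agree}
Z=X-z\ \text{ on }[0,\tau\wedge T],\qquad Y'=Y\ \text{ on }\{X\in\cA_k\}.
\end{equation}

\textit{Second change of measure.} Evaluate $v$ and $\rho$ at $(X,Y')$, and put
\[
D_3:=\exp\Big(-\int_0^{\rho\wedge T}\ip{v_t}{\mathrm d\hat B_t}-\frac12\int_0^{\rho\wedge T}|v_t|^2\df t\Big),\qquad\P_2:=D_3\P_1 .
\]
Under $\P_2$, the process $W':=\hat B+\int_0^{\cdot\wedge\rho}v_t\df t$ is a $\cG$-Wiener process. It is thus independent of $Y'$, which still has density $g_0$. Up to time $\rho$, on each $[t_{i-1},t_i)$,
\begin{equation}\label{eq:W}
\df W_t=\df\hat B_t+(K_t\zeta_t-u_t)\df t=\df W'_t+\gamma(t,X_t,Y')\df t .
\end{equation}
Hence $X$ solves \eqref{eq:guided}, with data $Y'$ and noise $W'$, on $[0,\rho\wedge T]$.

If that equation has a solution $X^\gamma$ on $[0,T]$, then $X^\gamma$ agrees with $X$ up to time $\rho(X,Y')$, by uniqueness. So $(X^\gamma,Y')$ and $(X,Y')$ belong to the same sets of $\cB_\rho$. If $\rho(X,Y')=\infty$, then $X$ itself is such a solution. We conclude that
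\begin{equation}\label{eq:compare}
\bP^\gamma(E)\le\E[D_1D_2D_3\mathbf 1_E(X,Y')]\quad\text{for }E\in\cB_\rho,\quad\text{with equality if }E\subset\{\rho=\infty\}.
\end{equation}

The filtration $(\cG_t)$ is the completed filtration generated by $Y'$ and $X$. So $D_3$ is almost surely a $\cB_\rho$-measurable function of $(X,Y')$. Likewise $D_1$ is a $\cB_\tau$-measurable function of $X$. All three densities are functions of $(X,Y)$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) On $\cA_k$ we have
\[
v_t=K_t(y-L_tx_t-\alpha_t)-\gamma(t,x_t,y)+w_t,
\]
and $w\in L^2(0,T;H)$ by Lemma \ref{lem:squares}. So on $\cA_k$, $\Delta_\gamma<\infty$ if and only if $\int_0^T|v_t|^2\df t<\infty$.

By \eqref{eq:agree} and \eqref{eq:compare},
\begin{equation}\label{eq:density}
\frac{\mathrm d\bP^\gamma}{\mathrm d\bP}(X,Y)=D_1D_2D_3>0\quad\text{on }\cA_k\cap\{\rho=\infty\}.
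\end{equation}
Letting $l\to\infty$ and then $k\to\infty$ proves the equivalence.

Now let $N:=\cA_k\cap\{\Delta_\gamma=\infty\}$. On $N$ we have $\int_0^\rho|v_t|^2\df t=l$. Let $E_l\in\cB_\rho$ be the set where $D_3\le e^{-l/4}$. Then $\bP^\gamma(E_l)\le e^{-l/4}$ by \eqref{eq:compare}. Chebyshev's inequality gives
\[
\P_1\big((X,Y')\in N\setminus E_l\big)\le\P_1\Big(-\int_0^{\rho\wedge T}\ip{v_t}{\mathrm d\hat B_t}>\frac l4\Big)\le\frac{16}l .
\]
The set $E:=\limsup_lE_l$ is thus $\bP^\gamma$-null, and $\P_1((X,Y')\in N\setminus E)=0$. Since $\P_1\sim\P$, \eqref{eq:agree} gives $\bP(N\setminus E)=0$. This proves the singularity.

Finally, $Y'$ has a density under $\P_1$, hence under $\P$. By \eqref{eq:agree}, $Y$ has a density if $J_u(X)<\infty$ almost surely.

(ii) We work under $\P_1$, on the event that $(X,Y')\in\cA_k\cap\{\rho=\infty\}$. Put
\[
e_t:=L_tz_t+\alpha^a_t,\qquad\ell_t:=\ip{e_t}{R_t^{-1}\zeta_t}-\tfrac12|e_t|^2_{R_t},\qquad\ell_T:=0 .
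\]
On $[t_{i-1},t_i)$ we have
\[
\df(R_t^{-1}\zeta_t)=-K_t^*\df\hat B_t,\quad \dot e_t=L_t(F-a)-\sigma_tu_t,\quad G^a=L_t^*R_t^{-1}(\zeta_t-e_t),\quad K_te_t=u_t+v_t .
\]
The product rule, followed by $\df W=\df\hat B+(v+\gamma)\df t$ from \eqref{eq:W}, gives
\begin{align}
\df\ell_t&=\big[\ip{F-a}{G^a}-\ip u\gamma-\tfrac12|u+v|^2\big]\df t-\ip{u+v}{\mathrm d\hat B}\notag\\
&=\ip{F-a}{G^a}\df t-\ip u{\mathrm dW}-\tfrac12|u|^2\df t-\ip v{\mathrm d\hat B}-\tfrac12|v|^2\df t .\label{eq:ell}
\end{align}

It remains to pass through $t_i$. We have $e_{t_i-}=R_{t_i-}\lambda$, where $\lambda\in V_i$ has $i$th block $\Sigma^\dagger\eta_i$ and $\Pi_{i+1}\lambda=R_{t_i}^{-1}e_{t_i}$. Therefore
\[
\delta_t:=e_t-R_t\lambda=\int_t^{t_i}\big[\sigma_s(u_s-\sigma_s^*\lambda)-L_s(F-a)\big]\df s .
\]
By \eqref{eq:sub} and the hypothesis, $|\delta_t|_{R_t}\to0$. The variable $|\zeta_t|_{R_t}^2$ has a fixed $\chi^2$ law, so $\ip{\delta_t}{R_t^{-1}\zeta_t}\to0$ in probability. The $i$th block of $\zeta_{t_i-}$ is $\eps_i+\eta_i$. Hence, in probability as $t\uparrow t_i$,
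\[
\ell_t\to\ip\lambda{\zeta_{t_i-}}-\tfrac12\ip\lambda{R_{t_i-}\lambda}=\ell_{t_i}+\ip{\Sigma^\dagger\eta_i}{\eps_i}+\tfrac12|\eta_i|_\Sigma^2 .
\]
By \eqref{eq:ell}, the improper integral of $\ip{F-a}{G^a}$ converges in probability. Summing over $i$ gives
\[
-\ell_0=\int_0^T\ip{F-a}{G^a}\df t+\log(D_1D_2D_3).
\]
Since $\exp(\ell_0)=g_0(Y-\alpha_0^a)/g_0(Y)$, the claim follows from \eqref{eq:density} on letting $l,k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u=u^*$ and $\gamma=\Qh G$. Then $v=0$, $\rho=\tau$ and $D_3=1$. Moreover $\Delta_\gamma\le\cI=J_u$. Theorem \ref{thm:general} gives (iii) and the equivalence in (i).

We split $\{\cI=\infty\}$ into two sets. On the first, $N_1$, we have $\int_0^T|u_t|^2\df t=\infty$. Let $E_k\in\cB_\tau$ be the set of paths on which $D_1\le e^{-k/4}$. Then $\bP^g(E_k)\le e^{-k/4}$ by \eqref{eq:compare}, and $\bP(N_1\setminus E_k)\le16/k$ by Chebyshev's inequality. As before, the measures are singular on $N_1$.

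On the second set, $N_2$, we have $\tau=\infty$ for large $k$, and $Lz_{t_i}\notin\im\Sigma$ for some $i$. On $\{\tau=\infty\}$, \eqref{eq:agree} gives $Y_i'-LX_{t_i}+Lz_{t_i}=\eps_i'\in\im\Sigma$. By \eqref{eq:compare}, $\bP^g$-almost every $(x,y)\in N_2$ therefore satisfies $y_i-Lx_{t_i}\notin\im\Sigma$ for some $i$. This event is $\bP$-null, which completes (i).

By the chain rule, the left-hand side of \eqref{eq:KL} is $\KL(\bP\|\bP^g)$. If $\P(\cI=\infty)>0$, both sides are infinite by (i). Otherwise \eqref{eq:density} shows that $\Lambda:=\mathrm d\bP/\mathrm d\bP^g$ satisfies
\[
\log\Lambda(X,Y)=M+\tfrac12\cI,\qquad M:=\int_0^T\ip{u_t}{\mathrm dW_t}+\sum_{i=1}^n\ip{\Sigma^\dagger Lz_{t_i}}{\eps_i}.
\]
Integrating out $\eps$ and using the exponential supermartingale, we get
\begin{equation}\label{eq:super}
\E\big[\exp(cM-\tfrac12c^2\cI)\big]\le1,\qquad c\in\R .
\end{equation}
If $\E[\cI]<\infty$, then $M$ is square integrable and centred, and \eqref{eq:KL} follows. If $\E[\cI]=\infty$, then \eqref{eq:super} with $c=-1/2$ shows that $M+\cI/4$ has an integrable negative part. Hence $\E[\log\Lambda]=\infty$.
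\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $f$ be a bounded forcing that vanishes outside $[t_{i-1},t_i]$. Then $\alpha$ is constant, with value in $V_i$, before $t_{i-1}$, and it vanishes after $t_i$. Use \eqref{eq:const} up to $t_{i-1}$, and differentiate $|\alpha_s|^2_{R_s}$ afterwards. For $t\in[t_{i-1},t_i)$ this gives
\begin{equation}\label{eq:parts}
|\alpha_0|^2_{R_0}+\int_0^t|K_s\alpha_s|^2\df s=|\alpha_t|^2_{R_t}+2\int_{t_{i-1}}^t\ip{L_sf_s}{R_s^{-1}\alpha_s}\df s .
\end{equation}

(i) We have $|\alpha_s|\le C(t_i-s)$. By \eqref{eq:Rbound} and \eqref{eq:test}, the last integral in \eqref{eq:parts} stays bounded. With $\delta=t_i-t$, monotonicity of $r$ gives
\[
|\alpha_t|^2_{R_t}\le C\delta^2\|r_\delta^{-1}\|\le2C\int_0^\delta s\|r_s^{-1}\|\df s\to0 .
\]
This proves \eqref{eq:side} and $\cI[f]<\infty$. A general bounded forcing is a sum of $n$ such forcings.

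(ii) The vectors $\nu\in\R^m$ with $\int_0^1t|\nu|^2_{r_t}\df t<\infty$ form a subspace. It contains $\im\Sigma$, and it is proper because \eqref{eq:test} fails. Since $\im\Sigma+\im L\supset\im r_1=\R^m$, some $\nu\in\im L$ lies outside it.

Choose a subspace $H_1$ that $L$ maps bijectively onto $\im L$. For $t$ near $T$, the operator $LS_{T-t}$ does so too. So there is a continuous $f$, vanishing on $[0,t_{n-1}]$, with $LS_{T-t}f_t=\nu$ near $T$. For $i=n$ and $s$ near $T$, the last integrand in \eqref{eq:parts} equals $(T-s)|\nu|^2_{r_{T-s}}$. Thus $\cI[f]=\infty$. Apply Theorem \ref{thm:main}(i) to $F(t,x)=f_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
(i) By \eqref{eq:super} with $c=1$, we have $\int\Lambda^2\df\bP^g=\E[\Lambda]\le e^{I_0}$. Since $\Phi_y=\Lambda g_0(y)/p(y)$, the Cauchy--Schwarz inequality gives
\[
\E[\ESS(Y)^{-1/2}]=\int\Big(\int\Lambda^2\df\cL_y^g\Big)^{1/2}g_0(y)\df y\le e^{I_0/2}.
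\]
Now apply Jensen's inequality to $s\mapsto s^{-2}$.

(ii) Condition \eqref{eq:side} follows from \eqref{eq:sub}. Apply Lemma \ref{lem:squares} with $u=b$, for which $z=0$. It gives
\[
|\alpha_0|^2_{R_0}+\int_0^T|K_t\alpha_t-b_t|^2\df t=\int_0^T|b_t|^2\df t .
\]
By the triangle inequality, $\cI\le4\int_0^T|b_t|^2\df t$. The entropy bound follows from \eqref{eq:KL}.

For sharpness, take $H=\R$, $A=\Sigma=0$, $Q=L=T=n=1$ and $b_t=(1-t)^{\beta-1/2}$ with $\beta>0$. The first term in \eqref{eq:KL} is $\alpha_0^2/2$, and $K_t\alpha_t=b_t/(\beta+\frac12)$. The second term is therefore $\frac12(\beta+\frac12)^{-2}\int_0^1b_t^2\df t$. Let $\beta\downarrow0$.
\end{proof}

\section{Proof of Section \ref{sec:every}}\label{app:B}

\begin{proof}[Proof of Theorem \ref{thm:every}]
\textit{Step One: the feedback response.} The function $\kappa_t:=1+\|R_t^{-1}\|^{1/2}$ is integrable, by \eqref{eq:Rbound} and \eqref{eq:dini}. For a bounded forcing $f$, Minkowski's integral inequality and \eqref{eq:const} give
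\[
\cI[f]^{1/2}\le\int_0^T|L_sf_s|_{R_s}\df s\le C\int_0^T\kappa_s|f_s|\df s .
\]
So the response $z[f]$ to the feedback control is continuous on $[0,T]$, and it is linear in $f$. Replacing $f$ by $f\mathbf 1_{[0,t]}$ does not change $z$ on $[0,t]$, and it makes $\alpha_t=0$. Lemma \ref{lem:squares} then bounds $|L_tz_t|^2_{R_t}+\int_0^t|u_s^*|^2\df s$ by $\cI[f\mathbf 1_{[0,t]}]$. Hence
\begin{equation}\label{eq:volterra}
|z_t[f]|+|L_tz_t[f]|_{R_t}\le C\int_0^t\kappa_s|f_s|\df s .
\end{equation}

\textit{Step Two: all guided processes on one probability space.} Take $Z,Y',\zeta,\hat B$ as in Lemma \ref{lem:enlarge}. Put
\[
\lambda:=R_0^{-1}(y-Y'),\qquad Z^y_t:=Z_t+\int_0^tS_{t-s}\Qh\sigma_s^*\lambda\df s .
\]
For $t\in[t_{i-1},t_i)$ and $s\le t$, we have $L_tS_{t-s}=\Pi_iL_s$ and $\Pi_i(R_0-\int_0^t\sigma_s\sigma_s^*\df s)=R_t$. Therefore
\[
\Pi_i(y-L_tZ^y_t)=\zeta_t+R_t\lambda,\qquad \Qh G(t,Z^y_t)=K_t\zeta_t+\sigma_t^*\lambda .
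\]
So $Z^y$ solves the standard guided equation with $F=0$ and noise $\hat B$.

Let $F$ be globally Lipschitz. By \eqref{eq:volterra} and Picard iteration, the equation
\[
X^y=Z^y+z[F(\cdot,X^y_\cdot)]
\]
has a unique continuous solution. By Gronwall's lemma, it depends continuously on $y$ in the supremum norm. Since $\Qh G(t,X^y_t)=\Qh G(t,Z^y_t)-u^*_t$, it solves the standard guided equation. Thus $\cL^g_y$ is the law of $X^y$ and has mass one.

Write $\bar\kappa:=\int_0^T\kappa_t\df t$, $\xi:=|y-L_0x_0|_{R_0}$, $\bar F:=\sup_t|F(t,X^y_t)|$ and
\[
\Gamma:=\sup_t|Z_t-S_tx_0|+|\zeta_0|_{R_0}+\frac1{\bar\kappa}\int_0^T\kappa_t|\zeta_t|_{R_t}\df t .
\]
By Fernique's theorem and Jensen's inequality, $\E[e^{c\Gamma^2}]\le C$ for some $c>0$. Also $|R_t\lambda|_{R_t}\le\ip\lambda{R_0\lambda}^{1/2}\le\xi+\Gamma$. With \eqref{eq:volterra}, this gives
\begin{equation}\label{eq:bounds}
\begin{split}
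\|X^y\|&\le C(1+|x_0|+\xi+\Gamma),\\
|\ip{F(t,X^y_t)}{G(t,X^y_t)}|&\le C\kappa_t\bar F\,\big(|\zeta_t|_{R_t}+\xi+\Gamma+\bar\kappa\bar F\big),\\
|\log\Psi(X^y,y)|&\le C\bar\kappa\bar F\,(\xi+\Gamma+\bar\kappa\bar F).
\end{split}
\end{equation}

\textit{Step Three: proof of (i).} Suppose first that $F$ is bounded and globally Lipschitz. Then \eqref{eq:bounds} gives absolute convergence. By dominated convergence, first in $t$ and then in the expectation,
\[
\mu_y(\varphi)=g_0(y)\,\E[\varphi(X^y)\Psi(X^y,y)]
\]
is continuous in $y$.

In general, compose $F$ with the projection onto a large closed ball. This makes $F$ bounded and globally Lipschitz. It changes neither $\cL^g_y$ nor $\Psi$ on paths that stay in the ball, so both assertions carry over. The identity $\bP=\mu_y(\mathrm dx)\df y$ follows from Theorems \ref{thm:main}(iii) and \ref{thm:test}(i), since $\cI<\infty$ on all of $\cC$.

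\textit{Step Four: proof of (ii).} We claim that, for some $\epsilon>0$,
\begin{equation}\label{eq:tail}
\E\big[e^{\epsilon\|X\|^2};\,Y\in\mathrm dy\big]\le C\df y .
\end{equation}
Apply the preceding steps to the problem on $[t_i-\delta,t_i]$, with the single observation $Y_i$ and an arbitrary initial state $x$. The constants in \eqref{eq:bounds}, and in the exponential moment of $\Gamma$, can be chosen independently of $\delta$ and $x$. Moreover $\bar\kappa\to0$ as $\delta\downarrow0$. Since $\bar F\le C(1+\|X^y\|)$, for $\beta>0$ we have
\[
\log\Psi(X^y,y)+\beta\|X^y\|^2\le C(\bar\kappa+\beta)(1+|x|^2+\xi^2+\Gamma^2),\qquad g_0(y)=c_\delta e^{-\xi^2/2}.
\]
So there is a $c_0>0$, independent of $\delta$, such that on this interval
\[
\E_x\big[e^{\beta\|X\|^2};\,Y_i\in\mathrm dy\big]\le C_\delta\,e^{C(\bar\kappa+\beta)|x|^2}\df y\qquad\text{if }\bar\kappa+\beta\le c_0 .
\]
On $[t_{i-1},t_i-\delta]$ there is no observation. After decreasing $c_0$, Gronwall's lemma and Fernique's theorem give $\E_x[e^{\beta\|X\|^2}]\le Ce^{C\beta|x|^2}$ there, for $\beta\le c_0$.

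Bound $\|X\|^2$ on $[0,T]$ by the sum of the squared supremum norms on these $2n$ intervals. Using the Markov property, integrate out the intervals from the last to the first. The exponent starts at $\beta=\epsilon$, and at each step it is replaced by at most $\epsilon+C(\bar\kappa+\beta)$. If $\epsilon$ and $\delta$ are small, the constraint $\bar\kappa+\beta\le c_0$ holds at all $2n$ steps. This proves \eqref{eq:tail}.

Let $\varphi$ be continuous with bounded support and $0\le\varphi(x)\le e^{\epsilon\|x\|^2}$. By \eqref{eq:tail}, $\mu_y(\varphi)\le C$ for almost every $y$, and by (i) for every $y$. Monotone convergence gives
\[
\sup_y\int e^{\epsilon\|x\|^2}\mu_y(\mathrm dx)\le C .
\]
Consequently, for any bounded continuous $\varphi$, the function $y\mapsto\mu_y(\varphi)$ is a uniform limit of bounded continuous functions. In particular $p$ is bounded and continuous. Since $\Psi>0$ and $\cL^g_y$ has mass one, $p$ is strictly positive and $\mu_y\sim\cL^g_y$. Thus $\mu_y/p(y)$ is a weakly continuous version of the smoothing distribution. Two such versions agree Lebesgue-almost everywhere, hence everywhere.
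\end{proof}

\end{document}
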